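\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\L{\mathcal{L}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Sharp well-posedness and ill-posedness for the periodic KdV-Burgers equation: a proof by the energy estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent{\bf Abstract.} We give a short proof of the theorem of Molinet and Vento that the KdV-Burgers equation is globally and analytically well-posed in $H^{-1}(\T)$, and ill-posed in $H^s(\T)$ for $s<-1$. The Gardner transformation turns the equation into a cubic system, which is solved by contraction in the energy space of the heat equation. The proof uses no Bourgain space, no dyadic decomposition and no dispersive estimate.

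\section{Introduction and main results}

This paper deals with the Cauchy problem, for rough real data on $\T=\R/2\pi\mathbb Z$, for the Korteweg-de Vries-Burgers equation
\begin{equation}\label{KdVB}
u_t+u_{xxx}-u_{xx}+uu_x=0 .
\end{equation}
This is a model, going back to Ott and Sudan \cite{OS}, for long waves subject to both dispersion and damping. Our purpose is to recover the sharp results of Molinet and Vento \cite{MV2} by elementary means.

We adopt their terminology. The problem is locally analytically well-posed in $H^s$ if every datum is the center of a ball whose elements give rise, on a common interval $[0,T]$, to solutions that depend analytically on the data and are unique in some function space continuously embedded in $C([0,T];H^s)$.

Molinet and Ribaud \cite{MR} established this property for $s>-1$ and showed that the flow-map fails to be $C^2$ for $s<-1$. Molinet and Vento reached the endpoint $s=-1$, first on the line \cite{MV1} and then on the torus \cite{MV2}. The periodic proof takes place in a sum of Besov-type Bourgain spaces, with a weight that is modified at high modulations. It rests on sharp convolution estimates and a case analysis over frequencies and modulations. Large data require a second norm, and the global extension relies on \cite{MR}. We know of no other proof at the endpoint; the normal form method has been applied to \eqref{KdVB} for $s\ge0$ by Li and Li \cite{LL}. For the KdV equation itself, well-posedness in $H^{-1}$ with a continuous flow-map is due to Kappeler and Topalov \cite{KT} on the torus and to Killip and Vi\c{s}an \cite{KV} on the line.

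Our starting point is the substitution $u=w_x+\kappa w-\frac16w^2$, which is Gardner's form \cite{MGK} of the Miura transformation \cite{Mi}. It takes $w\in L^2$ to $u\in H^{-1}$ and replaces the quadratic term of KdV by a cubic one. In one dimension, the derivative of a cubic term is controlled by the energy estimate for the heat equation in $L^2$. The substitution does not commute with the dissipation, but the error is just $\frac13w_x^2$, and the same energy estimate bounds this error in $L^1$ of space-time. Moreover, $w$ is small when $\kappa$ is large, so large data need no separate treatment.

The Miura transformation has been used for KdV at this regularity by Kappeler, Perry, Shubin and Topalov \cite{KPST} and by Buckmaster and Koch \cite{BK}. The latter paper shifts the data by a large constant, which is the role of $\kappa$ here; a large parameter also provides smallness in \cite{KV}. Recently Shan \cite{Sh} used the related perturbation determinant to get $H^{-1}$ bounds for the weakly damped KdV equation. What we believe to be new is the observation that for \eqref{KdVB} the transformed problem can be solved by a purely parabolic fixed point argument. To obtain regularity we borrow two known devices: the parameter trick of Angenent \cite{An}, and the use of translation invariance as in Ebin and Marsden \cite{EM}. The ill-posedness comes, as in \cite{MV1,MV2}, from the high-to-low frequency cascade of Bejenaru and Tao \cite{BT}.

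By a \emph{solution on $[0,T]$} we mean a real function
$$u\in C([0,T];H^{-1}(\T))\cap L^\infty_{loc}(]0,T];L^2(\T))$$
that satisfies \eqref{KdVB}, with $uu_x=\frac12(u^2)_x$, in $\mathcal D'(]0,T[\times\T)$. We also set
$$Y_T=C([0,T];H^{-1}(\T))\cap L^2(]0,T[\times\T).$$

\begin{theorem}\label{wellposed}
The Cauchy problem for \eqref{KdVB} is analytically well-posed in $H^{-1}(\T)$. More precisely, for every real $u_0\in H^{-1}(\T)$ there exists
$$u\in C(\R_+;H^{-1}(\T))\cap C(\R_+^*;H^\infty(\T))$$
which, for every $T>0$, is the only solution on $[0,T]$ with $u(0)=u_0$. For every $T>0$, the map $u_0\mapsto u$ is real analytic from $H^{-1}(\T)$ into $Y_T$, and $\sup_{0<t\le T}t^{1/2}\|u(t)\|_{L^2}<\infty$.
\end{theorem}

In particular, existence and uniqueness hold in the Banach space of those $u\in C([0,T];H^{-1}(\T))$ for which $t^{1/2}\|u(t)\|_{L^2}$ is bounded. This space takes the place of the restriction space of \cite{MV2}. The solutions of \cite{MV2} are smooth for $t>0$, hence are solutions in the above sense, so the two flows coincide.

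\begin{theorem}\label{illposed}
Let $s<-1$ and $t>0$. The map $u_0\mapsto u(t)$, from $H^{-1}(\T)$ equipped with the $H^s$-norm into $\mathcal D'(\T)$, is discontinuous at the origin.
\end{theorem}

The references above are given for credit only: none of their results is used below.

\section{Resolution space}

We give $\T$ the measure $dx/2\pi$, so that $|\hat f(k)|\le\|f\|_{L^1}$ and $\|f\|_{H^s}^2=\sum_k(1+k^2)^s|\hat f(k)|^2$. We write $L^p_TX$ for $L^p(0,T;X)$. Unless otherwise stated, the constants implied by $\lesssim$ are absolute. For $\kappa\ge1$ we put
$$M(w)=w_x+\kappa w-\tfrac16w^2,\qquad J=J_\kappa=(\kappa+\partial_x)^{-1},\qquad T_\kappa=\kappa^{-4}.$$

The following identity is the only place in the proof of Theorem \ref{wellposed} where the term $u_{xxx}$ is put to use.

\begin{lemma}\label{gardner}
Let $I$ be an open interval and let $w\in C(I;H^\infty)$ with $w_t\in L^1_{loc}(I;L^2)$. Set $u=M(w)$, $h=\kappa w-\frac16w^2$ and $A=\partial_x+\kappa-\frac13w$. Then, in the sense of distributions,
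\begin{equation}\label{identity}
u_t+u_{xxx}-u_{xx}+uu_x=A\bigl(w_t+w_{xxx}-w_{xx}+hw_x\bigr)+\tfrac13w_x^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $u_t=Aw_t$ and $u_x=Aw_x$. Since $(Af)_x=Af_x-\frac13w_xf$,
$$u_{xx}=Aw_{xx}-\tfrac13w_x^2,\qquad u_{xxx}=Aw_{xxx}-w_xw_{xx}.$$
Since $u=h+w_x$ and $A(hf)=hAf+h_xf$,
$$uu_x=hAw_x+w_x(h_x+w_{xx})=A(hw_x)+w_xw_{xx}.$$
The two terms $w_xw_{xx}$ cancel in the sum, and \eqref{identity} follows.
\end{proof}

Call $g$ the expression to which $A$ is applied in \eqref{identity}. We want $Ag=-\frac13w_x^2$ and $M(w(0))=u_0$. Instead of inverting $A$ and $M$, we keep $g$ as a second unknown and write these conditions as the polynomial system
\begin{equation}\label{system}
\left\{\begin{aligned}
&w_t+w_{xxx}-w_{xx}=\partial_x\bigl(\tfrac1{18}w^3-\tfrac\kappa2w^2\bigr)+g,\\
&g=\tfrac13J(wg-w_x^2),\\
&w(0)=J\bigl(u_0+\tfrac16w(0)^2\bigr).
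\end{aligned}\right.
\end{equation}
We will solve it for $z=(w,g)$ in the complex Banach space
$$Z_T=E_T\times L^1_TL^2,\qquad E_T=C([0,T];L^2)\cap L^2_TH^1,$$
with the norms
$$\|w\|_{E_T}=\|w\|_{L^\infty_TL^2}+\|w_x\|_{L^2_TL^2},\qquad \|z\|_{Z_T}=\|w\|_{E_T}+\|g\|_{L^1_TL^2}.$$
Squaring the Sobolev inequality $\|w\|_{L^\infty}^2\lesssim\|w\|_{L^2}^2+\|w\|_{L^2}\|w_x\|_{L^2}$ and integrating in time, we get
\begin{equation}\label{L4}
\|w\|_{L^4_TL^\infty}\lesssim\|w\|_{E_T}\qquad\text{for }T\le1 .
\end{equation}

\section{Linear estimates}

The symbol of $J$ has modulus $(\kappa^2+k^2)^{-1/2}$. Hence, for $\kappa\ge1$,
\begin{equation}\label{J}
\|Jf\|_{L^2}\le\|f\|_{H^{-1}}\lesssim\|f\|_{L^1},\qquad \|Jf\|_{L^2}\le\kappa^{-1}\|f\|_{L^2},
\end{equation}
and, by dominated convergence,
\begin{equation}\label{Jsmall}
\lim_{\kappa\to\infty}\|J_\kappa f\|_{L^2}=0\qquad\text{for every }f\in H^{-1}.
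\end{equation}
The linear semigroup $S(t)$ of \eqref{KdVB} has symbol $e^{-t\lambda_k}$, where $\lambda_k=k^2-ik^3$. Since $\sum_kk^2e^{-2tk^2}\lesssim t^{-3/2}$,
\begin{equation}\label{heat}
\|S(t)\partial_xf\|_{L^2}\lesssim t^{-3/4}\|f\|_{L^1}.
\end{equation}
The solution of $w_t+w_{xxx}-w_{xx}=f_x+g$ with $w(0)=\psi$ is
$$\L(\psi,f,g)(t)=S(t)\psi+\int_0^tS(t-t')(f_x+g)(t')\,dt'.$$

\begin{proposition}\label{linear}
If $\psi\in L^2$, $f\in L^2_TL^2$ and $g\in L^1_TL^2$, then $\L(\psi,f,g)\in E_T$ and
$$\|\L(\psi,f,g)\|_{E_T}\lesssim\|\psi\|_{L^2}+\|f\|_{L^2_TL^2}+\|g\|_{L^1_TL^2}.$$
\end{proposition}

\begin{proof}
By density we may assume that $\psi$, $f$ and $g$ have finitely many Fourier modes in $x$. As $\partial_x^3$ is skew-adjoint, $w=\L(\psi,f,g)$ satisfies
$$\frac12\frac{d}{dt}\|w\|_{L^2}^2+\|w_x\|_{L^2}^2\le\|f\|_{L^2}\|w_x\|_{L^2}+\|g\|_{L^2}\|w\|_{L^2}.$$
Integration in time gives
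$\|w\|_{E_T}^2\lesssim\|\psi\|_{L^2}^2+\bigl(\|f\|_{L^2_TL^2}+\|g\|_{L^1_TL^2}\bigr)\|w\|_{E_T}$, which implies the claim.
\end{proof}

\section{Multilinear estimates}

\begin{proposition}\label{multi}
Let $\kappa\ge1$ and $T=T_\kappa$. If $w_1,w_2,w_3$ lie in the unit ball of $E_T$ and $g$ lies in the unit ball of $L^1_TL^2$, then
\begin{gather}
\|w_1\|_{L^2_TL^2}+\kappa\|w_1w_2\|_{L^2_TL^2}+\|w_1w_2w_3\|_{L^2_TL^2}\lesssim1,\label{m1}\\
\|J(\partial_xw_1\,\partial_xw_2)\|_{L^1_TL^2}+\|J(w_1g)\|_{L^1_TL^2}+\|J(w_1(0)w_2(0))\|_{L^2}\lesssim1.\label{m2}
\end{gather}
Moreover, $M$ is a continuous polynomial map from $E_T$ into $Y_T$.
\end{proposition}

\begin{proof}
Since $T\le1$, the first term of \eqref{m1} is at most $1$. By H\"older's inequality,
\begin{align*}
\|w_1w_2\|_{L^2_TL^2}&\le T^{1/4}\|w_1\|_{L^4_TL^\infty}\|w_2\|_{L^\infty_TL^2},\\
\|w_1w_2w_3\|_{L^2_TL^2}&\le\|w_1\|_{L^4_TL^\infty}\|w_2\|_{L^4_TL^\infty}\|w_3\|_{L^\infty_TL^2},
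\end{align*}
so \eqref{m1} follows from \eqref{L4} and $\kappa T^{1/4}=1$. By the Cauchy-Schwarz inequality, $\partial_xw_1\,\partial_xw_2$ and $w_1g$ have norm at most $1$ in $L^1_TL^1$, and $w_1(0)w_2(0)$ has norm at most $1$ in $L^1$. Thus \eqref{m2} follows from \eqref{J}.

Finally, $w\mapsto w_x+\kappa w$ is bounded from $E_T$ into $Y_T$. The product is bounded from $E_T\times E_T$ into $C([0,T];L^1)\hookrightarrow C([0,T];H^{-1})$ and, by \eqref{m1}, into $L^2_TL^2$.
\end{proof}

\section{Well-posedness}

\subsection{Local solutions}

\begin{proposition}\label{local}
There is an absolute constant $\delta>0$ with the following property. Let $\kappa\ge1$, $T=T_\kappa$ and
$$\Omega_\kappa=\{\phi\in H^{-1}(\T;\R):\ \|J_\kappa\phi\|_{L^2}<\delta\}.$$
Then there is a real analytic map $U_\kappa:\Omega_\kappa\to Y_T$ such that $u=U_\kappa(\phi)$ is a solution on $[0,T]$ with $u(0)=\phi$, and $u\in C(]0,T];H^\infty)$. If in addition $\phi\in L^2$, then $u\in C([0,T];L^2)$.
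\end{proposition}

The sets $\Omega_\kappa$ are open in $H^{-1}(\T;\R)$, and by \eqref{Jsmall} every real datum lies in $\Omega_\kappa$ for all large $\kappa$.

\begin{proof}
\emph{Step 1: the fixed point.} We add a transport term $aw_x$ to the system; it will give the smoothing in Step 2. For complex valued $\phi\in H^{-1}$, $a\in\C$ and $z=(w,g)\in Z_T$, set $\Phi_{\phi,a}(z)=(\L(\psi,f,G),G)$, where
$$\psi=J\bigl(\phi+\tfrac16w(0)^2\bigr),\qquad f=aw+\tfrac1{18}w^3-\tfrac\kappa2w^2,\qquad G=\tfrac13J(wg-w_x^2).$$
The fixed points of $\Phi_{\phi,a}$ are the solutions in $Z_T$ of \eqref{system}, with $u_0=\phi$ and with $aw_x$ added to the right-hand side of the first equation.

By Propositions \ref{linear} and \ref{multi}, $\Phi_{\phi,a}(z)$ is a continuous polynomial in $(\phi,a,z)$, and there is an absolute constant $K\ge1$ such that
$$\|\Phi_{\phi,a}(0)\|_{Z_T}\le K\|J\phi\|_{L^2},\qquad
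\|\Phi_{\phi,a}(z)-\Phi_{\phi,a}(z')\|_{Z_T}\le K(|a|+\rho)\|z-z'\|_{Z_T}$$
whenever $\|z\|_{Z_T},\|z'\|_{Z_T}\le\rho\le1$. Take $\rho=1/(4K)$ and $\delta=1/(8K^2)$. For $\|J\phi\|_{L^2}<\delta$ and $|a|<\delta$, the map $\Phi_{\phi,a}$ sends the closed ball of radius $\rho$ into itself and is $\frac12$-Lipschitz there. Let $(w_{\phi,a},g_{\phi,a})$ be its unique fixed point in this ball. It is the uniform limit of the iterates $\Phi_{\phi,a}^n(0)$, which are continuous polynomials in $(\phi,a)$. It is therefore holomorphic in $(\phi,a)$, and it is real when $\phi$ and $a$ are real.

For $\phi\in\Omega_\kappa$ we write $(w,g)=(w_{\phi,0},g_{\phi,0})$ and define $U_\kappa(\phi)=u=M(w)$. By Proposition \ref{multi}, $U_\kappa$ is real analytic with values in $Y_T$.

\emph{Step 2: smoothing.} Let $a,b\in\R$ with $|a|<\delta$. The change of variables $x\mapsto x+at+b$ is an isometry of $Z_T$. It commutes with $J$, with $\partial_x$ and with products, and its effect on the first equation of \eqref{system} is to add $aw_x$ to the right-hand side. By uniqueness of the fixed point,
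\begin{equation}\label{translation}
w_{\phi(\cdot+b),a}(t,x)=w(t,x+at+b).
\end{equation}
For $b=0$ this reads $\hat w_{\phi,a}(t,k)=e^{iakt}\hat w(t,k)$. For fixed $t$ and $k$ both sides are holomorphic in $a$, so the equality holds for all complex $a$ with $|a|<\delta$. Choosing $a=\pm i\delta/2$, we obtain
$$\sum_ke^{\delta|k|t}|\hat w(t,k)|^2\le2\rho^2,\qquad 0\le t\le T.$$
Since $w\in C([0,T];L^2)$, interpolation shows that $w$, and hence $u$, belongs to $C(]0,T];H^\infty)$.

\emph{Step 3: the equation.} The first line of \eqref{system} now gives $w_t\in L^1_{loc}(]0,T];L^2)$, so Lemma \ref{gardner} applies. The three lines of \eqref{system} say that
$$w_t+w_{xxx}-w_{xx}+hw_x=g,\qquad Ag=-\tfrac13w_x^2,\qquad M(w(0))=\phi .$$
Thus the right-hand side of \eqref{identity} vanishes, and $u$ is a solution with $u(0)=\phi$.

\emph{Step 4: data in $L^2$.} If $\phi\in\Omega_\kappa\cap L^2$, then $b\mapsto\phi(\cdot+b)$ is a $C^1$ curve in $\Omega_\kappa$ for the $H^{-1}$-norm. By \eqref{translation} with $a=0$, its image under $U_\kappa$ is the curve $b\mapsto u(\cdot,\cdot+b)$, which is therefore $C^1$ in $C([0,T];H^{-1})$. Its derivative at $b=0$ is $u_x$. So $u$ and $u_x$ both belong to $C([0,T];H^{-1})$, that is, $u\in C([0,T];L^2)$.
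\end{proof}

\subsection{Uniqueness}

If $u$ is a solution on $[0,T]$ that belongs to $L^2_TL^2$, then $u^2\in L^1_TL^1$, and integrating the differential equation satisfied by each Fourier coefficient gives
\begin{equation}\label{duhamel}
\hat u(t,k)=e^{-t\lambda_k}\hat u(0,k)-\frac{ik}2\int_0^te^{-(t-t')\lambda_k}\widehat{u^2}(t',k)\,dt'.
\end{equation}

\begin{proposition}\label{unique}
Two solutions $u,v$ on $[0,T]$ with $u(0)=v(0)$ are equal.
\end{proposition}

\begin{proof}
Assume first that both are bounded by $m$ in $L^\infty_TL^2$. By \eqref{duhamel} and \eqref{heat},
$$\|(u-v)(t)\|_{L^2}\lesssim m\int_0^t(t-t')^{-3/4}\|(u-v)(t')\|_{L^2}\,dt'.$$
Hence $u=v$ on an initial interval whose length depends only on $m$, and by iteration on $[0,T]$.

In general, choose $\kappa$ such that $u(0)\in\Omega_\kappa$ and $T_\kappa<T$. For small $\eps>0$ we have $u(\eps)\in\Omega_\kappa\cap L^2$. The solutions $u(\eps+\cdot)$ and $U_\kappa(u(\eps))$ are both bounded in $L^2$ on $[0,T_\kappa]$, so they are equal by the first case. Letting $\eps\to0$ and using the continuity of $U_\kappa$, we find $u=U_\kappa(u(0))$ on $[0,T_\kappa]$. The same holds for $v$. On $[T_\kappa,T]$ the first case applies again.
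\end{proof}

\subsection{Proof of Theorem \ref{wellposed}}

Choose $\kappa$ with $u_0\in\Omega_\kappa$ and let $u=U_\kappa(u_0)$ on $[0,T_\kappa]$. Smooth real solutions satisfy
\begin{equation}\label{decay}
\frac{d}{dt}\|u\|_{L^2}^2=-2\|u_x\|_{L^2}^2\le0 .
\end{equation}
Put $t_0=T_\kappa/2$ and fix $\mu\ge1$ with $\|u(t_0)\|_{L^2}<\delta\mu$. By \eqref{J}, $\Omega_\mu$ contains every real $\phi$ with $\|\phi\|_{L^2}\le\|u(t_0)\|_{L^2}$. Let $t_j=t_0+jT_\mu/2$. In view of \eqref{decay} and the last assertion of Proposition \ref{local}, we may define successively
$$u(t_j+\cdot)=U_\mu(u(t_j))\quad\text{on }[0,T_\mu],\qquad j=0,1,2,\dots$$
These definitions agree on overlaps by Proposition \ref{unique}. The open intervals $]0,T_\kappa[$ and $]t_j,t_j+T_\mu[$ cover $\R_+^*$, so $u$ is a global solution that belongs to $C(\R_+^*;H^\infty)$. It is unique by Proposition \ref{unique}.

Now fix $n$. Since $\Omega_\kappa$ and $\Omega_\mu$ are open, the same formulas, with the same $\kappa$ and $\mu$, give the solution on $[0,t_n]$ for all data in a small $H^{-1}$-ball around $u_0$. Its restriction to each of the intervals $[0,t_0],\dots,[t_{n-1},t_n]$ is obtained by composing finitely many analytic maps. The solution map is therefore analytic with values in $Y_{t_n}$, and $t_n\to\infty$. Finally, \eqref{decay} gives $t\|u(t)\|_{L^2}^2\le\|u\|_{L^2_TL^2}^2$ for $0<t\le T$.\hfill$\square$

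\section{Ill-posedness}

We now prove Theorem \ref{illposed}. Fix $t>0$; in this section constants may depend on $t$. Let $u$ be the solution with small datum $\phi\in H^{-1}$. The map $\phi\mapsto u\in Y_t$ is analytic and vanishes at $0$. So for each $k$ the integral in \eqref{duhamel} is $O(\|\phi\|_{H^{-1}}^2)$, and the differential of this map at $0$ is $\phi\mapsto v:=S(\cdot)\phi$. Taylor's formula then gives $\|u-v\|_{Y_t}\lesssim\|\phi\|_{H^{-1}}^2$, whence $\|u^2-v^2\|_{L^1_tL^1}\lesssim\|\phi\|_{H^{-1}}^3$. By \eqref{duhamel},
\begin{equation}\label{expansion}
\hat u(t,1)=e^{-t\lambda_1}\hat\phi(1)-\frac i2\int_0^te^{-(t-t')\lambda_1}\widehat{v^2}(t',1)\,dt'+O(\|\phi\|_{H^{-1}}^3).
\end{equation}
For $N\ge2$ and small $\eps>0$, take\footnote{Two neighbouring frequencies are needed on the torus. For the data $N\cos Nx$ indicated in the May 2010 arXiv version of \cite{MV2}, the solution is $2\pi/N$-periodic with mean zero, so no low mode is created.}
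$$\phi_N=2\eps N\bigl(\cos Nx+\cos(N+1)x\bigr).$$
Then $\|\phi_N\|_{H^{-1}}\le2\eps$, $\hat\phi_N(1)=0$, and $\phi_N\to0$ in $H^s$ for $s<-1$. Moreover,
$$\widehat{v^2}(t',1)=2\eps^2N^2e^{-t'(\lambda_{N+1}+\lambda_{-N})},\qquad \lambda_{N+1}+\lambda_{-N}-\lambda_1=(2-3i)N(N+1).$$
By \eqref{expansion}, the corresponding solution $u_N$ satisfies, uniformly in $N$,
$$\hat u_N(t,1)=-i\eps^2e^{-t\lambda_1}\,\frac{N}{N+1}\,\frac{1-e^{-(2-3i)N(N+1)t}}{2-3i}+O(\eps^3).$$
Therefore $\liminf_{N\to\infty}|\hat u_N(t,1)|\ge\eps^2e^{-t}/\sqrt{13}-C\eps^3$, which is positive once $\eps$ is fixed small enough. Hence $u_N(t)$ does not tend to $0$ in $\mathcal D'(\T)$.\hfill$\square$

\end{document}
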